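\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\title{Sharp Schauder estimates for non-autonomous Kolmogorov equations with H\"older coefficients in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
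We prove maximal H\"older regularity for Kolmogorov equations in a Hilbert space, driven by a time dependent Ornstein--Uhlenbeck operator plus first and second order terms with H\"older coefficients of arbitrary size. The range of exponents is optimal. In the uniformly parabolic case the estimates are dimension free for diffusion coefficients measured in the Hilbert--Schmidt norm, and in no weaker Schatten norm. For the unperturbed equation, the known sufficient condition for Schauder estimates is shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a real separable Hilbert space. We study the backward problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_su(s,x)+L(s)u(s,x)+\cR_su(s,x)=\psi(s,x), & 0\le s\le T,\ x\in X,\\[3pt]
u(T,x)=\varphi(x), & x\in X,
\end{array}\right.
\end{equation}
where
\begin{align*}
L(s)\phi(x)&=\tfrac12\Tr\big(B(s)B^*(s)D^2\phi(x)\big)+\langle A(s)x+f(s),D\phi(x)\rangle,\\
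\cR_s\phi(x)&=\tfrac12\Tr\big(G(s,x)D^2\phi(x)\big)+\langle F(s,x),D\phi(x)\rangle .
\end{align*}
With $a(s,x):=B(s)B^*(s)+G(s,x)$, this is the Kolmogorov equation of
\begin{equation}\label{sde}
dZ_t=\big(A(t)Z_t+f(t)+F(t,Z_t)\big)\,dt+a(t,Z_t)^{1/2}\,dW_t .
\end{equation}
The possibly unbounded operators $A(t)$ enter only through their evolution operator $U(t,s)$. Put
\[
Q(t,s)=\int_s^tU(t,r)B(r)B^*(r)U^*(t,r)\,dr,\qquad
m^x(t,s)=U(t,s)x+\int_s^tU(t,r)f(r)\,dr,
\]
and let $P_{s,t}\phi(x)=\int_X\phi(m^x(t,s)+y)\,\mathcal N_{0,Q(t,s)}(dy)$ be the Gaussian transition operators associated with $L$. By a solution of \eqref{eq} we always mean a mild solution:
\begin{equation}\label{mild}
u(s)=P_{s,T}\varphi-\int_s^TP_{s,\sigma}\big(\psi(\sigma)-\cR_\sigma u(\sigma)\big)\,d\sigma,\qquad 0\le s\le T .
\end{equation}

Cerrai and Lunardi \cite[Theorems 3.3 and 3.4]{CL} treated the case $F=0$, $G=0$. They assumed that $\Lambda(t,s):=Q(t,s)^{-1/2}U(t,s)$ is defined on all of $X$ and that
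\begin{equation}\label{Lambda}
\|\Lambda(t,s)\|_{\cL(X)}\le c_0(t-s)^{-\theta},\qquad 0\le s<t\le T .
\end{equation}
For $\alpha\in[0,1)$ they obtained, in H\"older--Zygmund norms,
\begin{equation}\label{schauder}
\sup_s\|u(s)\|_{\cC^\beta}\le C\big(\|\varphi\|_{\cC^\beta}+\sup_s\|\psi(s)\|_{\cC^\alpha}\big),\qquad \beta:=\alpha+1/\theta .
\end{equation}

Our main result, Theorem \ref{Th:main}, extends \eqref{schauder} to variable coefficients, with no further assumption on $U$ and $B$. Let $\alpha\in(0,1)$. Let $F$ and $G$ be bounded, measurable in time and $\alpha$-H\"older in space, and let $a$ be comparable with $BB^*$. Then \eqref{eq} has a unique solution satisfying \eqref{schauder} in each of these cases:
\begin{itemize}
\item[(a)] $G=0$ and $\theta\le 1+\alpha/2$;
\item[(b)] $G$ is bounded and H\"older in the trace norm, and $2\theta\le 1+\alpha/2$;
\item[(c)] $G$ is bounded and H\"older in the Hilbert--Schmidt norm, and $\theta=1/2$. Here $D^2\varphi$ and $D^2u$ are also measured in the Hilbert--Schmidt norm.
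\end{itemize}
No smallness is required. The constant depends neither on $\dim X$ nor on $\Tr Q(t,s)$.

More generally, if $\ell\in\{1,2\}$ is the order of $\cR$ and $\beta>\ell$, the condition is
\begin{equation}\label{threshold}
\ell\theta\le 1+\alpha\kappa .
\end{equation}
Here $\kappa\in[1/2,\theta]$ measures the size of null controlled trajectories, see \eqref{control}. The value $\kappa=1/2$ is always available. For the stochastic heat equation with spectral coloured noise one can take $\kappa=\theta$, and then the whole range $\beta>\ell$ is covered. We show that \eqref{threshold} is exact for both values of $\ell$ and every $\kappa$: whenever it fails, there is an autonomous problem with no solution of the expected regularity. We also show that in (c) no Schatten norm of index $p>2$ can replace the Hilbert--Schmidt norm of $G$. We do not know whether the Hilbert--Schmidt norm suffices in (b) when $\theta>1/2$.

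For $F=0$, $G=0$ we sharpen the result of \cite{CL} in two ways (Theorem \ref{Th:OU}). First, when $\beta>2$ the Hessian is estimated in the Hilbert--Schmidt norm. Second, \eqref{Lambda} is necessary: it follows from \eqref{schauder} for a single value of $\alpha$, assumed uniformly in the final time.

Variable coefficients bring two difficulties. If $\ell\theta>1$, the order of $\cR$ exceeds the gain $1/\theta$, so $\cR$ is not a lower order term. Moreover, freezing the coefficients does not give dimension free bounds, because a Brownian motion in $\R^d$ travels a distance $\sqrt{dt}$ in time $t$. Instead we compare the equation with its translates along one controlled trajectory, and apply a Harnack type inequality to finite differences of $u$.

Let us describe the closest earlier work. Lunardi and R\"ockner \cite{LR} proved Schauder theorems for generalized Mehler semigroups. In their introduction they propose nonlinear drifts and comparable perturbations of the leading part as the next steps. De Fazio \cite{DF} extended \cite{CL} to regularity along subspaces, still with $\cR=0$. Hilbert--Schmidt estimates for particular autonomous equations are due to Priola and Zambotti \cite{PZ} and Da Prato \cite{DP}. Variable second order coefficients appear in \cite{CDP,Z,ABGP}, for autonomous problems with the usual parabolic scaling, under trace class or coordinatewise conditions. Smooth nonlinear drifts are treated in \cite{BF}. The weak uniqueness theorem of Han \cite{Han} concerns pointwise diffusion coefficients, which lie outside our class. In $\R^d$, Krylov and Priola \cite{KP} obtained dimension free estimates for coefficients independent of $x$. Our condition $\beta>1$ is the analogue of the one in \cite{CMP} for supercritical stable operators.

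We borrow several ideas. Schauder estimates were derived from finite differences and the maximum principle by Brandt \cite{Br}; see \cite{DK} for estimates in selected directions. Proposition \ref{Pr:harnack} is a variant of the log-Harnack inequalities obtained by coupling \cite{W}, and controls were used to handle H\"older coefficients in \cite{KS}. The necessity proof uses the extrapolation argument of Coulhon \cite{Co}.

Section 2 contains the smoothing estimates and the Harnack type inequality. The Schauder theorems are proved in Section 3. Section 4 gives a class of examples and the two optimality results.

\subsection{Notations and assumptions}

We write $\cL_p$ for the Schatten classes on $X$, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm of operators and multilinear forms. Let $\Delta_h\phi=\phi(\cdot+h)-\phi$. For $\gamma>0$ and a Banach space $Y$, the space $\cC^\gamma(X;Y)$ consists of the bounded continuous $\phi:X\to Y$ such that
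\[
[\phi]_\gamma:=\sup_{h\ne0}\|h\|^{-\gamma}\big\|\Delta_h^{\lfloor\gamma\rfloor+1}\phi\big\|_\infty<\infty .
\]
Its norm is $\|\phi\|_\gamma=\|\phi\|_\infty+[\phi]_\gamma$. We put $\cC^\gamma=\cC^\gamma(X;\R)$ and $\cC^0=C_b(X)$, with $[\cdot]_0=\|\cdot\|_0=\|\cdot\|_\infty$.

We use two classical facts \cite{DL,Tr}. By Marchaud's inequality, differences of any order $n>\gamma$ give an equivalent seminorm on bounded functions. Also, if $1\le k<\gamma$, every $\phi\in\cC^\gamma$ is $k$ times Fr\'echet differentiable, and
\begin{equation}\label{interp}
C^{-1}[\phi]_\gamma\le[D^k\phi]_{\gamma-k}\le C[\phi]_\gamma,\qquad
\|D^k\phi\|_\infty\le C\big(\delta^{\gamma-k}[\phi]_\gamma+\delta^{-k}\|\phi\|_\infty\big),\quad\delta>0 .
\end{equation}
Both facts reduce to affine subspaces of dimension at most $k+1$, so the constants depend only on the exponents. In particular $\cC^\gamma$ is the space denoted in \cite{CL} by $C^\gamma_b(X)$ for noninteger $\gamma$, and by $Z^\gamma_b(X)$ for integer $\gamma$.

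For $2<\gamma<3$ let $\cH^\gamma$ be the space of $\phi\in\cC^\gamma$ with $D^2\phi\in\cC^{\gamma-2}(X;\cL_2)$, endowed with the sum of the two norms. For $\gamma\le2$ let $\cH^\gamma=\cC^\gamma$. If $\cY$ is one of these spaces, $\cB(\cY)$ is the Banach space of Borel functions $w$ of $(s,x)$ with $\sup_s\|w(s)\|_\cY<\infty$. \emph{Norms and seminorms of time dependent functions always include the supremum over time.}

\begin{Hypothesis}\label{H1}
$U(t,s)$, $0\le s\le t\le T$, is a strongly continuous evolution operator. The map $B:[0,T]\to\cL(X)$ is bounded and strongly measurable, $f:[0,T]\to X$ is bounded and measurable, and each $Q(t,s)$ has finite trace. We set $M=\sup\|U(t,s)\|_{\cL(X)}$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
$U(t,s)(X)\subseteq Q(t,s)^{1/2}(X)$ for $s<t$, and \eqref{Lambda} holds, where $Q(t,s)^{-1/2}$ is the pseudo-inverse.
\end{Hypothesis}

These are the assumptions of \cite{CL}. For $k\in X$ and $y\in L^2(s,t;X)$ let
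\begin{equation}\label{z}
z(\sigma)=U(\sigma,s)k+\int_s^\sigma U(\sigma,r)B(r)y(r)\,dr,\qquad s\le\sigma\le t .
\end{equation}
Then $\|\Lambda(t,s)k\|$ is the least $L^2$ norm of a control $y$ with $z(t)=0$; see \cite[Section 1.1]{CL}. We call $\kappa\in[1/2,\theta]$ \emph{admissible} if, possibly after enlarging $c_0$, for all $s<t$ and $k\in X$ there is a control with
\begin{equation}\label{control}
z(t)=0,\qquad \|y\|_{L^2}\le c_0(t-s)^{-\theta}\|k\|,\qquad \|z\|_\infty\le c_0(t-s)^{\kappa-\theta}\|k\| .
\end{equation}
For the optimal control, the integral in \eqref{z} has norm at most $C(t-s)^{1/2-\theta}\|k\|$. Letting $t\downarrow s$ shows that Hypothesis \ref{H2} forces $\theta\ge1/2$. The same bound shows that \emph{$\kappa=1/2$ is always admissible}. In particular $\beta=\alpha+1/\theta<3$.

\begin{Hypothesis}\label{H3}
We have $\alpha\in(0,1)$ and $F\in\cB(\cC^\alpha(X;X))$. The operators $G(s,x)$ are self-adjoint, and for some $\nu\in(0,1]$
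\[
\nu B(s)B^*(s)\le a(s,x)\le\nu^{-1}B(s)B^*(s),\qquad 0\le s\le T,\ x\in X .
\]
Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $G=0$ and $\beta>1$;
\item[(b)] $G\in\cB(\cC^\alpha(X;\cL_1))$ and $\beta>2$;
\item[(c)] $G\in\cB(\cC^\alpha(X;\cL_2))$ and $\theta=1/2$.
\end{itemize}
\end{Hypothesis}

We set $\ell=1$ in case (a) and $\ell=2$ otherwise. We set $\cY=\cC^\beta$ in cases (a), (b), and $\cY=\cH^\beta$ in case (c). The norm used for the values of $G$ is denoted by $\|\cdot\|_*$. Its dual norm $\|\cdot\|_\circ$ is the operator norm in (b) and the Hilbert--Schmidt norm in (c). In case (a), all terms containing $G$ are omitted.

\section{The evolution family $P_{s,t}$}

In this section Hypotheses \ref{H1} and \ref{H2} are in force. We recall two facts from \cite[Lemma 2.3 and Theorem 2.6]{CL}. For $\phi\in C_b(X)$, the function $P_{s,t}\phi(x)$ is Borel in $(s,t,x)$, and continuous in $(s,x)$ for fixed $t$. For $s<t$ and bounded Borel $\phi$, the function $P_{s,t}\phi$ has bounded Fr\'echet derivatives of all orders.

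The definition gives $P_{s,t}=P_{s,r}P_{r,t}$ and
\begin{equation}\label{shift}
(P_{s,t}\phi)(\cdot+h)=P_{s,t}\big(\phi(\cdot+U(t,s)h)\big).
\end{equation}
Hence the operators $P_{s,t}$ are uniformly bounded on each $\cC^\gamma$ and $\cH^\gamma$.

\begin{Lemma}\label{Le:HS}
Let $s<t$ and $k\ge1$. For bounded Borel $\phi$,
\begin{equation}\label{bessel}
\|D^kP_{s,t}\phi(x)\|_{\HS}^2\le k!\,\|\Lambda(t,s)\|^{2k}\,P_{s,t}(\phi^2)(x).
\end{equation}
For $\phi\in\cC^\alpha$, $0\le\alpha<1$,
\begin{equation}\label{smoothing}
\|D^kP_{s,t}\phi(x)\|_{\HS}\le C(t-s)^{-\theta(k-\alpha)}[\phi]_\alpha,\qquad C=C(k,\theta,c_0,M).
\end{equation}
\end{Lemma}

\begin{proof}
Choose an orthonormal basis of $(\ker Q(t,s))^\perp$ made of eigenvectors of $Q(t,s)$. Let $Y$ have law $\mathcal N_{0,Q(t,s)}$, and let $\xi_i$ be its coordinates, normalized to have variance one. By the Cameron--Martin formula, $P_{s,t}\phi(x+h)=\Phi(\Lambda(t,s)h)$, where
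\[
\Phi(v)=\E\Big[\phi(m^x(t,s)+Y)\exp\Big(\sum_iv_i\xi_i-\tfrac12\|v\|^2\Big)\Big].
\]
For a multi-index $n$ we have $\partial^n\Phi(0)=\E[\phi(m^x(t,s)+Y)\mathrm{He}_n(\xi)]$. The Hermite polynomials $\mathrm{He}_n/\sqrt{n!}$ are orthonormal, so Bessel's inequality gives
\[
\|D^k\Phi(0)\|^2_{\HS}=\sum_{|n|=k}\frac{k!}{n!}\,(\partial^n\Phi(0))^2\le k!\,P_{s,t}(\phi^2)(x).
\]
This proves \eqref{bessel}, which also holds for $k=0$ by Jensen's inequality. The case $\alpha=0$ of \eqref{smoothing} follows.

Next let $\phi$ be bounded and Lipschitz. Put $r=(s+t)/2$ and $\phi_1=P_{r,t}\phi$, so that $\|D\phi_1\|_\infty\le M\operatorname{Lip}\phi$. For an orthonormal basis $(e_i)$ of $X$ we have $\partial_{e_i}P_{s,t}\phi=P_{s,r}\langle U^*(r,s)D\phi_1,e_i\rangle$. Apply \eqref{bessel} with $k-1$ and sum over $i$, to get
\[
\|D^kP_{s,t}\phi(x)\|_{\HS}\le C(t-s)^{-\theta(k-1)}\operatorname{Lip}\phi .
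\]
Finally let $0<\alpha<1$ and $\rho=(t-s)^\theta$. The function $\phi_\rho(x)=\inf_y\{\phi(y)+[\phi]_\alpha\rho^{\alpha-1}\|x-y\|\}$ satisfies $\operatorname{Lip}\phi_\rho\le[\phi]_\alpha\rho^{\alpha-1}$ and $\|\phi-\phi_\rho\|_\infty\le[\phi]_\alpha\rho^\alpha$. Use the last display for $\phi_\rho$ and \eqref{bessel} for $\phi-\phi_\rho$.
\end{proof}

For the rest of the section we also assume Hypothesis \ref{H3}. Condition \eqref{threshold} is not needed here.

Put $\eta=\min\{\alpha,\beta-\ell\}>0$. We call $w\in\cB(\cY)$ \emph{regular} on a closed time interval if there is $g\in\cB(\cC^\eta)$ such that
\begin{equation}\label{regular}
w(s)=P_{s,t}w(t)-\int_s^tP_{s,\sigma}g(\sigma)\,d\sigma
\end{equation}
for all $s\le t$ in that interval. Having fixed such a $g$, we write $\cD w=g$ and $\cK w=g+\cR w$. Since $\cR$ maps $\cB(\cY)$ into $\cB(\cC^\eta)$, a solution $u\in\cB(\cY)$ of \eqref{mild} with $\psi\in\cB(\cC^\alpha)$ is regular, and $\cK u=\psi$.

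Regular functions need not be differentiable in time, but they satisfy an It\^o formula. Consider a process
\begin{equation}\label{Z}
Z_\sigma=m^x(\sigma,s)+\int_s^\sigma U(\sigma,r)p_r\,dr+\int_s^\sigma U(\sigma,r)\Sigma_r\,dW_r,\qquad s\le\sigma\le t .
\end{equation}
Here $W$ is a cylindrical Wiener process on some separable Hilbert space, and $p$, $\Sigma$ are (strongly) predictable. We assume that $\|p_r\|\le\bar p(r)$ for a deterministic integrable function $\bar p$, and that
\[
\Sigma_r\Sigma_r^*=B(r)B^*(r)+\Gamma_r\le\nu^{-1}B(r)B^*(r)
\]
with $\|\Gamma_r\|_*$ bounded ($\Gamma=0$ in case (a)). For each fixed $\sigma$,
\begin{equation}\label{step}
\E\|Z_\sigma-m^{Z_r}(\sigma,r)\|^2\le2M^2\Big(\int_r^\sigma\bar p\Big)^2+\frac2\nu\Tr Q(\sigma,r)\longrightarrow0\qquad\text{as }r\uparrow\sigma,
\end{equation}
because $\|U(\sigma,\cdot)B(\cdot)\|_{\HS}^2$ is integrable on $(0,\sigma)$.

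Given a partition of mesh $\delta$, let $\sigma_-<\sigma\le\sigma_+$ be the consecutive partition points around $\sigma$, and put $\hat Z_\sigma=m^{Z_{\sigma_-}}(\sigma,\sigma_-)$. By \eqref{step}, the predictable processes $\hat Z$ converge in $d\sigma\otimes\mathbb P$-measure as $\delta\to0$. Their limit is the version of $Z$ used inside integrals.

We also need a mollification. Let $\Pi_N$ be finite rank orthogonal projections increasing to $I$, and let $X_N=\Pi_NX$. Take $\zeta_N\in C_c^\infty(X_N)$, supported in the ball of radius $1/N$, with $\int\zeta_N^2=1$. Set
\begin{equation}\label{moll}
\phi^N(x)=\int_{X_N}\zeta_N(\Pi_Nx-v)^2\phi(v)\,dv .
\end{equation}
This operation does not increase the norms of $\cC^\gamma(X;Y)$ and $\cH^\gamma$. For bounded continuous $\phi$, the function $\phi^N$ has bounded derivatives of all orders, and $\phi^N\to\phi$ pointwise.

\begin{Lemma}\label{Le:ito}
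If $w$ is regular on $[s,t]$, then almost surely
\begin{align*}
w(t,Z_t)=w(s,x)&+\int_s^t\Big(\cD w+\langle p_\sigma,Dw\rangle+\tfrac12\Tr(\Gamma_\sigma D^2w)\Big)(\sigma,Z_\sigma)\,d\sigma\\
&+\int_s^t\langle\Sigma_\sigma^*Dw(\sigma,Z_\sigma),dW_\sigma\rangle .
\end{align*}
\end{Lemma}

\begin{proof}
{\em Step 1.} Let $s\le r<r'\le t$, $\phi\in\cY$ and $v(\sigma)=P_{\sigma,r'}\phi$. We claim that
\begin{equation}\label{ito0}
\begin{split}
\phi(Z_{r'})=P_{r,r'}\phi(Z_r)&+\int_r^{r'}\Big(\langle p_\sigma,Dv\rangle+\tfrac12\Tr(\Gamma_\sigma D^2v)\Big)(\sigma,Z_\sigma)\,d\sigma\\
&+\int_r^{r'}\langle\Sigma_\sigma^*Dv(\sigma,Z_\sigma),dW_\sigma\rangle .
\end{split}
\end{equation}
First replace $\phi$ by $\phi^N$. Then $v(\sigma,x)=v_0(\sigma,\Pi_Nm^x(r',\sigma))$, where $v_0(\sigma,\cdot)$ is the convolution of $\phi^N|_{X_N}$ with the centred Gaussian measure of covariance $\Pi_NQ(r',\sigma)\Pi_N$. With $S_\sigma=\Pi_NU(r',\sigma)$, the function $v_0$ solves
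\[
\partial_\sigma v_0+\tfrac12\Tr\big(S_\sigma B(\sigma)B^*(\sigma)S_\sigma^*D^2v_0\big)=0
\]
in integrated form. The process $\Pi_Nm^{Z_\sigma}(r',\sigma)$ has differential $S_\sigma(p_\sigma\,d\sigma+\Sigma_\sigma\,dW_\sigma)$. So the finite dimensional It\^o formula gives \eqref{ito0} for $\phi^N$.

The functions $P_{\sigma,r'}\phi^N$ are bounded in $\cY$. For $\sigma<r'$, their first two derivatives converge pointwise in Hilbert--Schmidt norm, by \eqref{bessel} applied to $\phi^N-\phi$. Dominated convergence gives \eqref{ito0}.

\medskip
{\em Step 2.} Apply \eqref{ito0} with $\phi=w(r')$ on each interval $[r,r']$ of a partition, use \eqref{regular}, and sum. We obtain the required formula with two changes. The derivatives are those of $w^\delta(\sigma):=P_{\sigma,\sigma_+}w(\sigma_+)$, and $g(\sigma,Z_\sigma)$ is replaced by $P_{\sigma_-,\sigma}g(\sigma)(Z_{\sigma_-})$.

The last two quantities are bounded, and they differ by at most
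\[
[g]_\eta\big((\Tr Q(\sigma,\sigma_-))^{\eta/2}+\|Z_\sigma-\hat Z_\sigma\|^\eta\big).
\]
This tends to zero in probability for each $\sigma$. Moreover, $w^\delta(\sigma)-w(\sigma)=\int_\sigma^{\sigma_+}P_{\sigma,r}g(r)\,dr$ is bounded in $\cC^\beta$ and tends to zero uniformly. By \eqref{interp}, so do its derivatives up to order $\ell$, in operator norm. In case (c) we have $\eta=\alpha$, and \eqref{smoothing} gives $\|D^2(w^\delta-w)\|_{\HS}\le C\delta^{\alpha/2}$. Thus we can let $\delta\to0$.
\end{proof}

We do not need to solve \eqref{sde}; an Euler scheme is enough. Given $y\in L^2(s,t;X)$ and a partition, define $Z$ by \eqref{Z}, one interval after another, with
\begin{equation}\label{euler}
p_\sigma=F(\sigma,\hat Z_\sigma)-B(\sigma)y(\sigma),\qquad\Sigma_\sigma=a(\sigma,\hat Z_\sigma)^{1/2}.
\end{equation}
By \eqref{step} and dominated convergence,
\[
\omega_\delta:=\E\int_s^t\Big(\|F(\sigma,\hat Z_\sigma)-F(\sigma,Z_\sigma)\|+\|G(\sigma,\hat Z_\sigma)-G(\sigma,Z_\sigma)\|_*\Big)d\sigma\longrightarrow0\qquad\text{as }\delta\to0 .
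\]
For $y=0$ and regular $w$, Lemma \ref{Le:ito} yields
\begin{equation}\label{repr}
\Big|w(s,x)-\E\Big[w(t,Z_t)-\int_s^t\cK w(\sigma,Z_\sigma)\,d\sigma\Big]\Big|\le C\omega_\delta\|w\|_\cY .
\end{equation}
Letting $\delta\to0$, we obtain the maximum principle
\begin{equation}\label{max}
\|w(s)\|_\infty\le\|w(t)\|_\infty+(t-s)\|\cK w\|_\infty .
\end{equation}
In particular, \eqref{eq} has at most one solution in $\cB(\cY)$.

For $\e>0$ put $c_\e=\coth(1/\e)>1$ and
\[
\chi_\e(\rho)=-1+\e\log\frac{c_\e+1}{c_\e-\rho},\qquad-1\le\rho\le1 .
\]
This function is increasing, $\chi_\e''=(\chi_\e')^2/\e$, and $\chi_\e(\pm1)=\pm1$. By convexity, $\chi_\e(\rho)\le\rho$. We also set
\[
\Theta(w)=[F]_\alpha\|Dw\|_\infty+[G]_\alpha\sup\|D^2w\|_\circ .
\]

\begin{Proposition}\label{Pr:harnack}
Let $w$ be regular on $[s,t]$, with $|w|\le1$. Let $k,y,z$ satisfy \eqref{z} and $z(t)=0$. Then for all $x\in X$ and $\e>0$,
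\[
\chi_\e(w(s,x))\le w(s,x+k)+\frac\e{2\nu}\|y\|_{L^2}^2+(t-s)\Big((1+\chi_\e'(1))\|\cK w\|_\infty+\|z\|_\infty^\alpha\Theta(w)\Big).
\]
\end{Proposition}

\begin{proof}
Let $Z$ be given by \eqref{euler}. By Lemma \ref{Le:ito}, $w(\sigma,Z_\sigma)$ has a version which is a continuous semimartingale with values in $[-1,1]$. Its drift is $\cK w-\langle y,B^*Dw\rangle$, up to a term whose $L^1(d\sigma\otimes\mathbb P)$ norm is $O(\omega_\delta)$. Its quadratic variation has density at least $\nu\|B^*Dw\|^2$. With $q=\chi_\e'(w)\|B^*Dw\|$ we have
\[
-\chi_\e'(w)\langle y,B^*Dw\rangle+\frac\nu2\chi_\e''(w)\|B^*Dw\|^2\ge-\|y\|q+\frac\nu{2\e}q^2\ge-\frac\e{2\nu}\|y\|^2 .
\]
The scalar It\^o formula therefore gives
\[
\chi_\e(w(s,x))\le\E\chi_\e(w(t,Z_t))+\frac\e{2\nu}\|y\|_{L^2}^2+(t-s)\chi_\e'(1)\|\cK w\|_\infty+O(\omega_\delta).
\]

The process $Z'=Z+z$ also has the form \eqref{Z}. It starts from $x+k$, its drift is $F(\sigma,\hat Z_\sigma)$, and it has the same $\Sigma$. Apply Lemma \ref{Le:ito} to $Z'$, and compare the coefficients at $Z_\sigma$ and at $Z'_\sigma$. This gives
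\[
\E w(t,Z'_t)\le w(s,x+k)+(t-s)\big(\|\cK w\|_\infty+\|z\|_\infty^\alpha\Theta(w)\big)+O(\omega_\delta).
\]
Since $Z'_t=Z_t$ and $\chi_\e(\rho)\le\rho$, the statement follows as $\delta\to0$.
\end{proof}

\section{Schauder type theorems}

We begin with the unperturbed equation. For a final time $t\in(0,T]$ its solution is
\begin{equation}\label{u0}
u(s)=P_{s,t}\varphi-\int_s^tP_{s,\sigma}\psi(\sigma)\,d\sigma,\qquad0\le s\le t .
\end{equation}
If $\varphi\in\cC^0$ and $\psi\in\cB(\cC^0)$, then $u$ is continuous in $(s,x)$, by dominated convergence. If also $u\in\cB(\cC^\beta)$, its directional derivatives of order less than $\beta$ are continuous in $(s,x)$, being uniform limits of difference quotients. The same applies to solutions of \eqref{mild}. So the continuity properties stated in \cite{CL} follow from the estimates below.

\begin{Theorem}\label{Th:OU}
Assume Hypothesis \ref{H1}, let $\theta\ge1/2$, and let $u$ be given by \eqref{u0}. The following are equivalent.
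\begin{itemize}
\item[(i)] Hypothesis \ref{H2} holds with exponent $\theta$.
\item[(ii)] For every $\alpha\in[0,1)$ there is $C$ such that, with $\beta=\alpha+1/\theta$,
\[
\|u\|_\beta\le C(\|\varphi\|_\beta+\|\psi\|_\alpha),\qquad
\|u\|_{\cH^\beta}\le C(\|\varphi\|_{\cH^\beta}+\|\psi\|_\alpha)
\]
for all $t\in(0,T]$, all $\psi\in\cB(\cC^\alpha)$, and all $\varphi$ in $\cC^\beta$, respectively $\cH^\beta$.
\item[(iii)] For some $\alpha\in[0,1)$ there is $C$ such that $\|u\|_{\alpha+1/\theta}\le C\|\psi\|_\alpha$ for $\varphi=0$, all $t\in(0,T]$, and all continuous $\psi\in\cB(\cC^\alpha)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (i). The operators $P_{s,t}$ are uniformly bounded on $\cC^\beta$ and $\cH^\beta$, so we may take $\varphi=0$ and $\|\psi\|_\alpha=1$. Note that $\theta(3-\alpha)>1$. By \eqref{shift} and \eqref{smoothing},
\[
\|\Delta_h^3u\|_\infty\le C\int_0^\infty\min\{\|h\|^\alpha,\|h\|^3\tau^{-\theta(3-\alpha)}\}\,d\tau\le C\|h\|^\beta .
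\]
If $\beta>2$, then $\theta(2-\alpha)<1$. Hence \eqref{smoothing} bounds $\|D^2u\|_{\HS}$ and gives
\[
\|\Delta_hD^2u\|_{\HS}\le C\int_0^\infty\min\{\tau^{-\theta(2-\alpha)},\|h\|\tau^{-\theta(3-\alpha)}\}\,d\tau\le C\|h\|^{\beta-2}.
\]
This proves (ii), which contains (iii).

Assume (iii). Fix $s_0<t_0$ and $\xi\in X$ with $\langle Q(t_0,s_0)\xi,\xi\rangle\le1$. Put
\[
\psi(\sigma,x)=\big(P_{\sigma,t_0}\cos\langle\xi,\cdot\rangle\big)(x)=e^{-\langle Q(t_0,\sigma)\xi,\xi\rangle/2}\cos\langle\xi,m^x(t_0,\sigma)\rangle,
\]
and $n(\sigma)=1+\|U^*(t_0,\sigma)\xi\|$. Let $s_0\le s<t\le t_0$. For $\sigma\le t$ we have $n(\sigma)\le Mn(t)$, so $\|\psi(\sigma)\|_\alpha\le Cn(t)^\alpha$. The function $\psi(s)$ is a plane wave of amplitude at least $e^{-1/2}$, so $[\psi(s)]_\beta\ge c(n(s)-1)^\beta$. With this $\psi$ and $\varphi=0$, formula \eqref{u0} gives $u(s)=-(t-s)\psi(s)$. Using (iii) and $t-s\le T$, we get
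\[
n(s)^\beta\le C(t-s)^{-1}n(t)^\alpha .
\]
The number $S=\sup_{s_0\le s<t_0}(t_0-s)^\theta n(s)$ is finite. Take $t=(s+t_0)/2$ and use $\theta\beta=1+\theta\alpha$. We find $S^\beta\le CS^\alpha$, so $S\le C^\theta$. By homogeneity,
\[
\|U^*(t_0,s_0)\xi\|\le C^\theta(t_0-s_0)^{-\theta}\|Q(t_0,s_0)^{1/2}\xi\|,\qquad\xi\in X .
\]
By Douglas' lemma \cite[Appendix B]{DPZ}, this inequality is equivalent to the range inclusion in Hypothesis \ref{H2} together with \eqref{Lambda}.
\end{proof}

We turn to variable coefficients, starting with an a priori estimate.

\begin{Proposition}\label{Pr:apriori}
Assume Hypotheses \ref{H1}, \ref{H2}, \ref{H3}, and let \eqref{threshold} hold for an admissible $\kappa$. If $u$ is regular on $[0,T]$, with $u(T)=\varphi$ and $\cK u=\psi\in\cB(\cC^\alpha)$, then
\begin{equation}\label{apriori}
\|u\|_\cY\le C\big(\|\varphi\|_\cY+\|\psi\|_\alpha\big).
\end{equation}
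The constant depends only on $\alpha,\theta,\kappa,c_0,M,T,\nu$ and on upper bounds for $\|F\|_\alpha$, $\|G\|_\alpha$.
\end{Proposition}

\begin{proof}
Put $I=\|\varphi\|_\cY+\|\psi\|_\alpha$ and $K=I+\Theta(u)$. By \eqref{max}, $\|u\|_\infty\le CI$. In the first two steps we prove that
\begin{equation}\label{key}
[u]_\beta\le CK .
\end{equation}

{\em Step 1. Differences along the free evolution.} Let $|h|_s=\max_{s\le\sigma\le T}\|U(\sigma,s)h\|$. Then $\|h\|\le|h|_s\le M\|h\|$ and $|U(\sigma,s)h|_\sigma\le|h|_s$. Set
\[
H=\sup_{s,\ h\ne0}|h|_s^{-\beta}\,\|\Delta_h^4u(s)\|_\infty<\infty .
\]
By Marchaud's inequality, $[u]_\beta\le CH$, so we may assume $H>0$. Since $\ell<\beta<3$, \eqref{interp} gives a constant $c_1$ such that
\begin{equation}\label{c1}
\|\Delta_v^3u\|_\infty\le c_1H\|v\|^\beta,\qquad\|\Delta_v^4D^ju\|_\infty\le c_1H\|v\|^{\beta-j},\quad1\le j\le\ell,
\end{equation}
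with derivatives measured in operator norm.

Fix $s$ and $h\ne0$, and put $r=|h|_s$. With either sign, define
\[
w(\sigma)=\pm\frac{\Delta^4_{U(\sigma,s)h}u(\sigma)}{Hr^\beta},\qquad s\le\sigma\le T .
\]
Then $|w|\le1$. By \eqref{shift}, each $u_i(\sigma,x)=u(\sigma,x+iU(\sigma,s)h)$ is regular on $[s,T]$, and $\cD u_i$ is the same translate of $\cD u$. Comparing $\psi,F,G$ at the two points gives $|\cK u_i-\psi|\le(ir)^\alpha K$ for $0\le i\le4$. The coefficients of a fourth difference add up to zero, so
\begin{equation}\label{Kw}
\|\cK w\|_\infty\le64\,r^{-1/\theta}K/H .
\end{equation}

Fix an integer $J\ge16c_1$ and let $x\in X$. The sum $\sum_{i=0}^{J-1}w(s,x+ih)$ telescopes, and by \eqref{c1} it is at most $2c_1$. Hence there is $k=ih$ with
\begin{equation}\label{low}
\|k\|\le Jr,\qquad w(s,x+k)\le1/8 .
\end{equation}

\medskip
{\em Step 2. Use of the Harnack type inequality.} Define $\tau$ by $r=R\tau^\theta$, where the constant $R\ge1$ is chosen below. By \eqref{Kw}, $\tau\|\cK w\|_\infty\le64K/H$.

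Suppose first that $s+\tau\le T$. By \eqref{control}, the vector $k$ in \eqref{low} can be steered to zero on $[s,s+\tau]$ with
\[
\|y\|_{L^2}\le c_0JR,\qquad\|z\|_\infty\le c_0JR\tau^\kappa .
\]
We estimate the two terms of $\tau\|z\|_\infty^\alpha\Theta(w)$. By \eqref{c1}, $\|D^jw\|_\infty\le c_1r^{-j}$ for $1\le j\le\ell$. Thus the first order term, and in case (b) also the second order term, is bounded by
\[
C\tau(R\tau^\kappa)^\alpha r^{-j}=CR^{\alpha-j}\tau^{1+\alpha\kappa-j\theta}\le C'R^{\alpha-1},
\]
with $C'$ independent of $R$. Here we used \eqref{threshold} and $\tau\le T$. Since $\alpha<1$, we can fix $R$ so that these terms add up to at most $1/8$.

In case (c) we have $\kappa=\theta$, hence $\|z\|_\infty\le c_0Jr$. Also $[G]_\alpha\|D^2w\|_{\HS}\le16K/(Hr^\beta)$. So the second order term is at most $C\tau r^{-1/\theta}K/H\le CK/H$.

Now fix $\e=\nu/(4c_0^2J^2R^2)$. Proposition \ref{Pr:harnack} and \eqref{low} give
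\begin{equation}\label{gap}
\chi_\e(w(s,x))\le\frac38+C_*\frac KH .
\end{equation}
If instead $s+\tau>T$, then \eqref{max} gives $|w(s,x)|\le C[\varphi]_\beta/H+64K/H$. So \eqref{gap} holds in this case too, after enlarging $C_*$.

The numbers $\e$ and $C_*$ do not depend on $s,h,x$ or the sign. By the definition of $H$, the supremum of $w(s,x)$ over all these choices equals $1$. Since $\chi_\e(1)=1$, \eqref{gap} yields $H\le2C_*K$. This proves \eqref{key}.

In cases (a) and (b), \eqref{interp} gives $\Theta(u)\le\delta[u]_\beta+C_\delta\|u\|_\infty$ for every $\delta>0$. So \eqref{apriori} follows from \eqref{key}.

\medskip
{\em Step 3. Case (c).} Here $\Theta(u)$ contains a Hilbert--Schmidt norm, which \eqref{interp} does not control. We use the equation instead. Let $v$ be regular on $[s,T]$ and let $\rho>0$. By \eqref{regular} with $t=\min\{s+\rho^2,T\}$ and by \eqref{smoothing},
\begin{equation}\label{HSinterp}
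\|D^2v(s,x)\|_{\HS}\le C\Big(\rho^{-2}\|v\|_\infty+\rho^\alpha[\cD v]_\alpha+\sup_{x'}\|D^2v(T,x')\|_{\HS}\Big).
\end{equation}
Put $S=\|u\|_{\cH^\beta}$ and $S_0=\|Du\|_\infty+\sup\|D^2u\|_{\HS}$. Since $\cD u=\psi-\cR u$, we have $[\cD u]_\alpha\le C(I+S)$.

Let $\delta,\delta_1\in(0,1)$. Take $v=u$ and $\rho=\delta_1$ in \eqref{HSinterp}, and use \eqref{interp} for the gradient. This gives
\[
S_0\le C(\delta_1^{-2}I+\delta_1^\alpha S).
\]
Next take $v(\sigma)=\Delta^3_{U(\sigma,s)h}u(\sigma)$ and $\rho=\delta\|h\|$. Then $\|v\|_\infty\le C[u]_\beta\|h\|^{2+\alpha}$ and $[\cD v]_\alpha\le8[\cD u]_\alpha$. Hence
\[
\|\Delta_h^3D^2u(s,x)\|_{\HS}\le C\|h\|^\alpha\big(\delta^{-2}[u]_\beta+\delta^\alpha S+I\big).
\]
By \eqref{key}, $[u]_\beta\le C(I+S_0)$. Marchaud's inequality for $\cL_2$-valued functions now gives
\[
S\le C\big(\delta^{-2}(I+S_0)+\delta^\alpha S\big)\le C\delta^{-2}\delta_1^{-2}I+C(\delta^{-2}\delta_1^\alpha+\delta^\alpha)S .
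\]
Choosing first $\delta$ and then $\delta_1$ small, we obtain \eqref{apriori}.
\end{proof}

\begin{Theorem}\label{Th:main}
Assume Hypotheses \ref{H1}, \ref{H2}, \ref{H3}. Suppose that $\ell\theta\le1+\alpha\kappa$ for an admissible $\kappa$, for instance $\kappa=1/2$; this is automatic in case (c). Then for all $\varphi\in\cY$ and $\psi\in\cB(\cC^\alpha)$, problem \eqref{eq} has a unique solution $u\in\cB(\cY)$, and
\[
\sup_{0\le s\le T}\|u(s)\|_\cY\le C\Big(\|\varphi\|_\cY+\sup_{0\le s\le T}\|\psi(s)\|_\alpha\Big).
\]
The constant depends only on $\alpha,\theta,\kappa,c_0,M,T,\nu,\|F\|_\alpha,\|G\|_\alpha$.
\end{Theorem}

\begin{proof}
By \eqref{max} and Proposition \ref{Pr:apriori}, only existence remains to be proved.

\medskip
{\em Step 1. Case (c).} Let $\cS g(s)=-\int_s^TP_{s,\sigma}g(\sigma)\,d\sigma$. By Theorem \ref{Th:OU}, $\cR\cS$ is bounded on $\cB(\cC^\alpha)$. For $\lambda\in[0,1]$, the coefficients $\lambda F,\lambda G$ satisfy Hypothesis \ref{H3} with the same $\nu$. Proposition \ref{Pr:apriori}, applied to $\cS g$, therefore gives
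\[
\|g\|_\alpha\le C\|g+\lambda\cR\cS g\|_\alpha
\]
uniformly in $\lambda$. By the method of continuity, the equation $g+\cR\cS g=\psi-\cR P_{\cdot,T}\varphi$ has a solution $g\in\cB(\cC^\alpha)$. Then $u=P_{\cdot,T}\varphi+\cS g$ solves \eqref{mild}.

\medskip
{\em Step 2. Cases (a), (b) with mollified data.} Define $F^N,G^N,\varphi^N,\psi^N$ by \eqref{moll}. They satisfy our assumptions with the same bounds. For $e\in L^2(X_N;X)$ put
\[
\Sigma^N(r,x)e=\int_{X_N}\zeta_N(\Pi_Nx-v)\,a(r,v)^{1/2}e(v)\,dv .
\]
Then $\Sigma^N(\Sigma^N)^*=BB^*+G^N$, and each $x$-derivative of $\Sigma^N$ is bounded in operator norm.

Consider \eqref{Z} as an equation, with $p_r=F^N(r,Z_r)$ and $\Sigma_r=\Sigma^N(r,Z_r)$. The coefficients depend only on $\Pi_NZ$. Applying $\Pi_N$ thus gives a closed stochastic Volterra equation in $X_N$, whose solution determines $Z$. Its coefficients and all their space derivatives are bounded, because
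\[
\|\Pi_NU(t,r)S\|_{\HS}\le M(\dim X_N)^{1/2}\|S\|
\]
for every bounded operator $S$. The point $x$ enters only through the affine term $\Pi_Nm^x(t,s)$. As for an ordinary stochastic differential equation, Picard iteration and the Burkholder and Gronwall inequalities give a unique solution $Z^{s,x}$, which depends measurably on $(s,x)$ and satisfies
\[
\sup_{s,t,x}\E\|\partial_h^j\Pi_NZ_t^{s,x}\|^q\le C_{N,q}\|h\|^{jq},\qquad j=1,2,3,\quad q\ge2 .
\]
By uniqueness $Z^{s,x}$ is a Markov process. Let $V_{s,t}$ be its transition operators and set
\[
u^N(s)=V_{s,T}\varphi^N-\int_s^TV_{s,\sigma}\psi^N(\sigma)\,d\sigma .
\]
Then $|\partial_h^ju^N|\le C_N\|h\|^j$ for $j\le3$, so $u^N\in\cB(\cC^\beta)$.

We check that $u^N$ solves the mollified problem, dropping the index $N$. Take expectations in \eqref{ito0} with $\phi=u(t)$, and use the Markov property. We get
\begin{equation}\label{onestep}
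u(s)=P_{s,t}u(t)-\int_s^tV_{s,\sigma}\big(\psi(\sigma)-\cR_\sigma P_{\sigma,t}u(t)\big)\,d\sigma .
\end{equation}
Given a partition of $[s,T]$, let $u^\delta(\sigma)=P_{\sigma,\sigma_+}u(\sigma_+)$. Iterating \eqref{onestep} gives
\[
u(s)=P_{s,T}\varphi-\int_s^TP_{s,\sigma_-}V_{\sigma_-,\sigma}\big(\psi(\sigma)-\cR_\sigma u^\delta(\sigma)\big)\,d\sigma .
\]
By \eqref{onestep}, $\|u^\delta-u\|_\infty=O(\delta)$. Hence $\cR u^\delta\to\cR u$ uniformly, by \eqref{interp}. For fixed $\sigma$ and $\phi\in\cC^\eta$, \eqref{step} gives $\|V_{\sigma_-,\sigma}\phi-P_{\sigma_-,\sigma}\phi\|_\infty\to0$. Letting $\delta\to0$, we obtain \eqref{mild} for the mollified data.

\medskip
{\em Step 3. Passage to the limit.} By Proposition \ref{Pr:apriori}, $(u^N)$ is bounded in $\cB(\cC^\beta)$. Let $\cR^N$ denote the operator with coefficients $F^N,G^N$. Then $\cK u^N=\psi^N+(\cR-\cR^N)u^N$ converges to $\psi$ boundedly and pointwise.

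Fix $(s,x)$ and a partition, and apply \eqref{repr} to $u^N-u^{N'}$ with $t=T$. The Euler process is built from $F,G$ and does not depend on $N,N'$. So dominated convergence gives
\[
\limsup_{N,N'\to\infty}|u^N(s,x)-u^{N'}(s,x)|\le C\omega_\delta .
\]
Since $\omega_\delta\to0$, the sequence $u^N$ converges pointwise to some $u\in\cB(\cC^\beta)$. By Taylor's formula and the uniform $\cC^\beta$ bound, the directional derivatives up to order $\ell$ also converge pointwise. As $G(s,x)$ has finite trace norm, $\cR^Nu^N\to\cR u$ boundedly and pointwise. We can therefore pass to the limit in \eqref{mild}.
\end{proof}

\section{Examples}

\subsection{Example 1. The case $\kappa=\theta$}

Assume Hypothesis \ref{H1}. Suppose that $B(t)$ is injective, that $U(t,s)(X)\subseteq B(t)(X)$ for $s<t$, and that for some $\gamma\ge0$
\[
\|B(t)^{-1}U(t,s)\|_{\cL(X)}\le c(t-s)^{-\gamma}.
\]
Let $\zeta$ equal $1$ on the first half of $[s,t]$ and decrease linearly to $0$ on the second half. The control $y(\sigma)=\zeta'(\sigma)B(\sigma)^{-1}U(\sigma,s)k$ produces $z(\sigma)=\zeta(\sigma)U(\sigma,s)k$. Thus \eqref{control} holds with $\kappa=\theta=1/2+\gamma$, and \eqref{threshold} follows from $\beta>\ell$.

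This covers the diagonal operators with powerlike coefficients of \cite[Section 4.1]{CL}. It also covers the Dirichlet Laplacian $A$ on a bounded smooth domain of $\R^d$, with $B=(-A)^{-\gamma}$, $\gamma\ge0$, $\gamma>(d-2)/4$. Case (a) of Theorem \ref{Th:main} then applies for $\alpha>(2\gamma-1)/(2\gamma+1)$, and case (b) for $\alpha>4\gamma/(2\gamma+1)$. For $d=1$ and $\gamma=0$, case (c) applies for every $\alpha\in(0,1)$.

\subsection{Example 2. Optimality of the range of exponents}

\begin{Proposition}\label{Pr:sharp}
Let $\ell\in\{1,2\}$, $\alpha\in(0,1)$ and $1/2\le\kappa\le\theta$. Suppose that $\beta>\ell$ and $\ell\theta>1+\alpha\kappa$. There are time independent $A,B,F,G$, with $T=1$ and $f=0$, such that:
\begin{itemize}
\item[(i)] Hypotheses \ref{H1} and \ref{H2} hold, and $\kappa$ is admissible;
\item[(ii)] Hypothesis \ref{H3} holds, in case (a) if $\ell=1$ and in case (b) if $\ell=2$;
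\item[(iii)] for $\varphi=0$ and some $\psi\in\cC^\alpha$, problem \eqref{eq} has no solution in $\cB(\cC^\beta)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The assumptions give $1+\alpha\kappa<\ell\theta<1+\alpha\theta$, so $\kappa<\theta$. We take a direct sum of finite dimensional blocks. In each block one coordinate is regularized through a linear coupling, and $\cR$ cancels this coupling.

\medskip
{\em Step 1. One block.} Fix $\e\in(0,1)$, and put $\rho_0=\e^{1/(\theta-1/2)}$ and $K=\rho_0^{-3/2}$. Let $d\ge1$, and let $\lambda\ge1$ be so large that $\mu:=K\lambda^{\kappa-\theta}\le1$. On $\R\times\R\times\R^d$ define
\[
A(x_1,x_2,x')=\lambda(-x_1,\ \mu x_1-x_2,\ -x'/2),\qquad B=\operatorname{diag}(b_1,b_2,b_3I),
\]
where $b_1=\lambda^{1/2-\kappa}$, $b_3=\lambda^{1/2-\theta}$ and $b_2=\e b_3$. Then $\|e^{\tau A}\|\le e^{-\lambda\tau/2}$ and $\|B\|\le1$. Hence $\Tr Q(t,s)\le(d+2)/\lambda$.

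We prove \eqref{control} with $c_0$ independent of $\e,d,\lambda$. Take $s=0$, $t=\tau\le1$ and $\|k\|\le1$. Suppose first that $\rho:=\lambda\tau\le1$. For the last $d$ coordinates use the trajectory $e^{-\lambda\sigma/2}(1-\sigma/\tau)k'$. Its control has norm at most $\tau^{-1/2}/b_3\le\tau^{-\theta}$. Write the first two coordinates as $e^{-\lambda\sigma}(q_1,q_2)$. The corresponding controls are given by
\[
b_1y_1=e^{-\lambda\sigma}q_1',\qquad b_2y_2=e^{-\lambda\sigma}(q_2'-\lambda\mu q_1).
\]

If $\rho\le\rho_0$, take $q_i=(1-\sigma/\tau)k_i$. Then $|q|\le1$ and
\[
\|(y_1,y_2)\|_{L^2}\le3\tau^{-1/2}/b_2=3\tau^{-\theta}\rho^{\theta-1/2}/\e\le3\tau^{-\theta}.
\]
If $\rho_0<\rho\le1$, let $q_2$ be the cubic polynomial with $q_2(0)=k_2$, $q_2'(0)=\lambda\mu k_1$ and $q_2(\tau)=q_2'(\tau)=0$. Let $q_1=q_2'/(\lambda\mu)$, so that $y_2=0$. Since $|q_2^{(i)}|\le C\tau^{-i}$ on $[0,\tau]$,
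\[
|q|\le\frac{C}{\mu\rho}=\frac{C\lambda^{\theta-\kappa}}{K\rho}\le C\tau^{\kappa-\theta},\qquad
\|y_1\|_{L^2}\le\frac{C\tau^{-3/2}}{\lambda\mu b_1}=\frac{C\lambda^\theta}{K\rho^{3/2}}\le C\tau^{-\theta}.
\]

If $\lambda\tau>1$, use no control until time $\tau-1/\lambda$, and then use the construction with $\rho=1$. The free evolution gains the factor $e^{-(\lambda\tau-1)/2}$, which absorbs every power of $\lambda\tau$. So \eqref{control} holds in this case too.

\medskip
{\em Step 2. The perturbation.} Let $\pi$ be the truncation of the identity at $\pm R$, with $R\ge1$ fixed below. Let $\Pi'$ be the projection onto the last $d$ coordinates. Set
\[
\begin{array}{lll}
F(x)=-K\lambda^{1-\theta}\pi(\lambda^\kappa x_1)\,e_2,\quad&G=0,&\text{if }\ell=1,\\[3pt]
F=0,&G(x)=-\lambda^{1-2\theta}(2R)^{-1}\pi(\lambda^\kappa x_1)\,\Pi',\quad&\text{if }\ell=2 .
\end{array}
\]
The comparability condition holds with $\nu=1/2$. With $G$ measured in the trace norm,
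\begin{equation}\label{small}
\|F\|_\alpha+\|G\|_\alpha\le C(\e,d,R)\,\lambda^{1+\alpha\kappa-\ell\theta}.
\end{equation}

Start \eqref{sde} at time $s=1-1/\lambda$. Use the time $\rho=\lambda(\sigma-s)\in[0,1]$ and the coordinates $\xi=(\lambda^\kappa x_1,\lambda^\theta x_2,\lambda^\theta x')$. The resulting equation does not contain $\lambda$. We take the five initial points $(0,j\e,\xi_0')$, $j=-2,\dots,2$, where $|\xi_0'|^2=d$. In both cases $d\xi_1=-\xi_1\,d\rho+dW^1$. Define
\[
\Xi=\xi_2\quad\text{if }\ell=1,\qquad\Xi=\xi_2+2KR\big(\min\{|\xi'|^2/d,2\}-1\big)\quad\text{if }\ell=2 .
\]
For $\ell=1$,
\begin{equation}\label{Xi}
d\Xi=\big(-\Xi+K(\xi_1-\pi(\xi_1))\big)\,d\rho+\e\,dW^2 .
\end{equation}
For $\ell=2$ we have $d\xi_2=(-\xi_2+K\xi_1)\,d\rho+\e\,dW^2$. The process $v=|\xi'|^2/d-1$ starts from $0$ and satisfies
\[
dv=\Big(-v-\frac{\pi(\xi_1)}{2R}\Big)d\rho+d\mathcal M,
\]
where $\mathcal M$ is a martingale with $\E\mathcal M_1^2\le9/d$. So $v\le1$ on $[0,1]$ with probability tending to one as $d\to\infty$. On that event $\Xi=\xi_2+2KRv$. It follows that $\Xi$ converges in probability, uniformly on $[0,1]$, to the solution of \eqref{Xi}.

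On the event $\sup_{[0,1]}|\xi_1|\le R$, the solution of \eqref{Xi} is $\e(je^{-\rho}+O_\rho)$, where $O_\rho=\int_0^\rho e^{-(\rho-\rho')}dW^2_{\rho'}$. The five numbers $I_j=\int_0^1\E\cos(je^{-\rho}+O_\rho)\,d\rho$ have fourth difference
\[
c_*=\int_0^1e^{-\E O_\rho^2/2}\big(2\sin(e^{-\rho}/2)\big)^4d\rho>0 .
\]
Fix $R$ so that $\mathbb P(\sup_{[0,1]}|\xi_1|>R)\le c_*/128$. Then choose $d=d(\e)$ so large that $\Xi$ is a $2$-Lipschitz function of $\xi$ and that, for the five initial points,
\begin{equation}\label{close}
\Big|\int_0^1\E\cos(\Xi_\rho/\e)\,d\rho-I_j\Big|\le\frac{c_*}{32}.
\end{equation}

\medskip
{\em Step 3. Conclusion.} Take the Hilbert direct sum of the blocks with $\e=1/n$, $n\ge2$. In the $n$-th block choose $\lambda$ so large that $\mu\le1$, and that $(d+2)/\lambda$ and the right-hand side of \eqref{small} are at most $2^{-n}$. Then (i) and (ii) hold.

The coefficients $F,G$ depend only on the first coordinates of the blocks, which are unperturbed Ornstein--Uhlenbeck processes. Hence \eqref{sde} has an explicit solution of the form \eqref{Z}. By Lemma \ref{Le:ito}, a solution $u\in\cB(\cC^\beta)$ with $\varphi=0$ satisfies $u(s,x)=-\E\int_s^1\psi(Z_\sigma)\,d\sigma$.

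Suppose that such a solution exists for every $\psi\in\cC^\alpha$. By \eqref{max} and the closed graph theorem, $\|u\|_\beta\le C\|\psi\|_\alpha$. In the $n$-th block put $r=\e\lambda^{-\theta}$ and $\psi=r^\alpha\cos(\Xi/\e)$, so that $\|\psi\|_\alpha\le3$. In the original coordinates the five initial points are spaced by $re_2$. By \eqref{close},
\[
\|\Delta_{re_2}^4u(1-1/\lambda)\|_\infty\ge\frac{c_*}2\lambda^{-1}r^\alpha=\frac{c_*}2\,n^{1/\theta}r^\beta .
\]
This is a contradiction for large $n$.
\end{proof}

\subsection{Example 3. Dimension free estimates in Euclidean spaces}

Let $X$ be finite dimensional, $A=0$, $f=0$, and $\nu I\le a(s,x)\le\nu^{-1}I$. Take $B(s)=a(s,0)^{1/2}$ and $G=a-a(\cdot,0)$. The control $y=-B^{-1}k/(t-s)$ gives \eqref{control} with $\theta=\kappa=1/2$ and $c_0=\nu^{-1/2}$. Case (c) of Theorem \ref{Th:main} then yields a Schauder estimate for
\[
\partial_su+\tfrac12\Tr(aD^2u)+\langle F,Du\rangle=\psi .
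\]
Its constant depends only on $\alpha,\nu,T,\|F\|_\alpha$ and the norm of $G$ in $\cB(\cC^\alpha(X;\cL_2))$. With a weaker Schatten norm, even a gradient bound fails.

\begin{Proposition}\label{Pr:schatten}
Let $2<p\le\infty$ and $\alpha\in(0,1)$. On $X=\R\times\R^d$ take $T=1$, $B=I$, and $A,f,F,\psi$ equal to zero. There are $G_d$ with $\frac12I\le I+G_d\le\frac32I$, bounded in $\cC^\alpha(X;\cL_p)$, and $\varphi_d$, bounded in $\cH^{2+\alpha}$, whose solutions satisfy $\|Du_d\|_\infty\to\infty$ as $d\to\infty$.
\end{Proposition}

\begin{proof}
Write $x=(x_0,x')$, and let $\Pi'$ be the projection onto $\R^d$. Fix $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$. Put
\[
G_d(x)=\tfrac12d^{-1/p}\sin(x_0)\,\Pi',\qquad q(x)=\frac{|x'|^2-d}{\sqrt d},\qquad\varphi_d=\phi\circ q .
\]
The bounds on $G_d$ follow from $\|\Pi'\|_{\cL_p}=d^{1/p}$. On the support of $\varphi_d$ we have $\|Dq\|\le2\sqrt2$, $\|D^2q\|_{\HS}=2$ and $D^3q=0$. This bounds $\varphi_d$ in $\cH^{2+\alpha}$.

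Along the solution $Z=(Z^0,Z')$ of \eqref{sde}, $Z^0$ is a Brownian motion and
\[
dq(Z)=(\sqrt d+K_d\sin Z^0)\,d\sigma+d\mathcal M,\qquad K_d=\tfrac12d^{1/2-1/p}\to\infty,
\]
where $\mathcal M$ is a martingale whose quadratic variation has density at most $6|Z'|^2/d$.

Fix $\delta\in(0,1)$ and put $\tau=1/(K_d\sin\delta)$, which tends to zero. Start at time $1-\tau$ from $(x_0,x')$ with $|x'|^2=d(1-\tau)$, so that initially $q=-\tau\sqrt d$. Then $\E|Z'|^2\le2d$ and $\E\mathcal M_1^2\le12\tau$. Hence
\[
q(Z_1)=K_d\int_{1-\tau}^1\sin Z^0_\sigma\,d\sigma+\mathcal M_1\longrightarrow\frac{\sin x_0}{\sin\delta}
\]
in probability. Thus $u_d(1-\tau,(x_0,x'))=\E\phi(q(Z_1))$ tends to $1$ for $x_0=0$, and to $0$ for $x_0=\delta$. It follows that $\liminf_d\|Du_d\|_\infty\ge1/\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGP} S. R. Athreya, R. F. Bass, M. Gordina, E. A. Perkins, \emph{Infinite dimensional stochastic differential equations of Ornstein--Uhlenbeck type}, Stochastic Process. Appl. 116 (2006), 381--406.

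\bibitem{BF} D. A. Bignamini, S. Ferrari, \emph{Schauder regularity results in separable Hilbert spaces}, arXiv:2205.14388.

\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem{CDP} P. Cannarsa, G. Da Prato, \emph{Infinite-dimensional elliptic equations with H\"older-continuous coefficients}, Adv. Differential Equations 1 (1996), 425--452.

\bibitem{CL} S. Cerrai, A. Lunardi, \emph{Smoothing effects and maximal H\"older regularity for non-autonomous Kolmogorov equations in infinite dimension}, arXiv:2111.05421.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi, E. Priola, \emph{Schauder estimates for drifted fractional operators in the supercritical case}, arXiv:1902.02616.

\bibitem{Co} T. Coulhon, \emph{Dimension \`a l'infini d'un semi-groupe analytique}, Bull. Sci. Math. 114 (1990), 485--500.

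\bibitem{DP} G. Da Prato, \emph{Optimal regularity results in spaces of H\"older continuous functions for some infinite dimensional Ornstein--Uhlenbeck semigroup}, Rend. Lincei Mat. Appl. 21 (2010), 15--31.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DF} P. De Fazio, \emph{On smoothing in non autonomous Ornstein--Uhlenbeck equations in infinite dimensions}, arXiv:2212.05559.

\bibitem{DL} R. A. DeVore, G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DK} H. Dong, S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, arXiv:1005.1429.

\bibitem{Han} Y. Han, \emph{Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime}, arXiv:2611.07310.

\bibitem{KP} N. V. Krylov, E. Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, arXiv:1607.00957.

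\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann. Probab. 48 (2020), 3041--3076.

\bibitem{LR} A. Lunardi, M. R\"ockner, \emph{Schauder theorems for a class of (pseudo-)differential operators on finite and infinite dimensional state spaces}, arXiv:1907.06237.

\bibitem{PZ} E. Priola, L. Zambotti, \emph{New optimal regularity results for infinite-dimensional elliptic equations}, Boll. Unione Mat. Ital. (8) 3-B (2000), 411--429.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{W} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic Partial Differential Equations}, Springer, 2013.

\bibitem{Z} L. Zambotti, \emph{An analytic approach to existence and uniqueness for martingale problems in infinite dimensions}, Probab. Theory Related Fields 118 (2000), 147--168.

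\end{thebibliography}

\end{document}
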